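\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\vp}{\varphi}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lie}{\mathcal{L}_\xi}

\begin{document}

\begin{center}
{\large THE EXACT RANGE OF THE GENERALIZED FIELD\\[2mm]
SOLUTION OF THE MASTER EQUATION}

\vspace{6mm}
Claude. Autonomous unpublished manuscript

\vspace{10mm}
{\bf Abstract}
\end{center}

For certain first order gauge theories the Batalin--Vilkovisky master equation is solved by an action $\int d\ti A\,\ti B+V(\ti A,\ti B)$, where $\ti A,\ti B$ are generalized differential forms and $V$ contains no derivatives. We determine which local gauge theories can be brought to this form with finitely many fields. It is necessary and sufficient that the theory possess a master action of finite order whose BRST transformations never lead from a variable back to one of its own derivatives. The Lagrangian may be of any order, and the gauge algebra may be open and reducible. The generalized field action is constructed explicitly. If the original master action is linear in the antifields and the ghost numbers do not exceed $n-2$ in $n$ dimensions, it results from a classical action by mere substitution. Einstein gravity in $n\geq4$ lies outside the class, but for it and its higher derivative extensions it is enough to add a Lie derivative along the diffeomorphism ghost.

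\tableofcontents

\section{Introduction}

The Batalin--Vilkovisky (BV) formalism \cite{BV} encodes a gauge theory in one solution of the master equation. In components this solution is often long and shows little structure. Dayi observed that for a number of first order actions $BdA+V(A,B)$ it is as short as the classical action \cite{D1,D2}. One collects fields, ghosts and antifields into generalized forms of fixed total degree and substitutes them for $A$ and $B$. All derivatives then sit in one bilinear term, and every vertex is algebraic. He gave a sufficient condition for the substitution to work and verified it in several models. That condition refers to an action which is already in a suitable first order form. It does not tell which gauge theories have such a form.

Much has been learnt since. The AKSZ construction \cite{AKSZ,BM} explains the topological examples. The first order form of Yang--Mills theory has been understood through a differential graded algebra \cite{Cos,Zei}. For general theories two approaches are available.

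The first is the parent formulation \cite{BG}, whose Lagrangian version is due to Grigoriev \cite{G1,G2}. It starts from a master action linear in the antifields and introduces infinitely many generalized forms. These can be reduced to finitely many by solving auxiliary field equations \cite{G1}. However, those equations contain derivatives, so for an interacting theory the reduction need not keep the form of the action. The second is the presymplectic AKSZ approach \cite{AG,G3,DGG,GMR}. It works with finitely many forms, but the kinetic term is in general field dependent, and the passage to the BV variables requires a regularity assumption. To our knowledge, the theories which have both finitely many fields and derivative free vertices have not been characterized.

The purpose of this paper is to characterize them. The criterion is the absence of what we call derivative cycles. For a given master action it is tested on a finite graph. The construction builds on the parent formulation, from which we take the prolongation of the fields and the use of descent equations. The new steps are the following.
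\begin{itemize}
\item The criterion is shown to be necessary.
\item The criterion is shown to select a new splitting of the variables into fields and antifields. This removes the restriction to closed algebras.
\item The prolongation is cut off, in a way which preserves the form of the action, by an ideal taken from Spencer's theory \cite{Sp}. For closed algebras this gives a classical action to which Dayi's substitution applies literally.
\end{itemize}

In Section \ref{sec2} we fix the setting, illustrate the criterion by examples, and derive two general properties of master actions. Section \ref{sec3} contains the main statement and its proof. There we also treat generally covariant theories and return to the examples.

\section{Some Properties of Master Actions}
\label{sec2}

\subsection{Generalities}

Space-time is $\mathbb R^n$. There are finitely many variables $\vp^A=(\phi^k,\phi^*_k)$. The two members of a pair have opposite Grassmann parities, and their ghost numbers add up to $-1$. The partner of $\vp^A$ is written $\vp^{A^*}$. For a multi-index $\alpha$ we put $\vp^A_\alpha=\del^\alpha\vp^A$.

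A local function is a formal power series in the $\vp^A_\alpha$, with constant coefficients, whose homogeneous parts are polynomials. It is of finite order if only finitely many $\vp^A_\alpha$ occur in it. Functionals are local functions modulo divergences. As in \cite{D2}, the antibracket is
\begin{equation}
(F,G)=\int d^nx\left(\frac{\delta_rF}{\delta\phi^*_k}\frac{\delta_lG}{\delta\phi^k}
-\frac{\delta_rF}{\delta\phi^k}\frac{\delta_lG}{\delta\phi^*_k}\right).
\end{equation}
It is unchanged by the exchange $(\phi^k,\phi^*_k)\to(\phi^*_k,-\phi^k)$ in any one pair.

A {\it master action} is an even functional $S$ of ghost number zero which begins at quadratic order and satisfies $(S,S)=0$. Its BRST differential is $s=(S,\cdot)=s_1+s_2+\cdots$, where $s_j\vp^A$ is of degree $j$ in the variables.

Derivations act from the left. Let $X$ be an odd derivation which commutes with $\del_\mu$ and acts only on some of the $\phi^k$, expressing $X\phi^k$ through these same variables. Then
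\begin{equation}
\label{lift}
S_X=\int d^nx\,(X\phi^k)\phi^*_k,\qquad
(S_X,F)=XF,\qquad
\tfrac12(S_X,S_X)=\int d^nx\,(X^2\phi^k)\phi_k^*,
\end{equation}
where $F$ is any functional independent of the corresponding $\phi^*_k$.

\paragraph{Equivalence:}
A master action is {\it trivial} if it is quadratic, has no derivatives, and its $s$ has no cohomology on the span of the variables. Two master actions are {\it equivalent} if they are connected by adding or removing trivial ones and by canonical transformations. The latter are substitutions of local functions without constant terms for the variables, which preserve the gradings and the antibracket and have an inverse of the same kind. This is the perturbative form of equivalence through generalized auxiliary fields \cite{DGH}.

Let $M$ be the space of linear local functions and $H$ the cohomology of $s_1$ on $M$. An equivalence changes the complex $(M,s_1)$ only by an isomorphism and by contractible summands. Hence it preserves properness, whether this is expressed by the rank of the Hessian at $\vp=0$ or by the vanishing of $H$ at negative ghost number.

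\paragraph{Generalized Field Actions:}
We treat the $dx^\mu$ as odd quantities and write $d=dx^\mu\del_\mu$ and $\omega=dx^1\cdots dx^n$. The integral of an inhomogeneous form is that of its top component, with $\int f\omega=\int d^nx\,f$. The total degree is the form degree plus the ghost number. A generalized form $\ti A=\sum_IA_I\,dx^I$ has a fixed total degree and a fixed total parity.

Take finitely many generalized forms $\ti A^i,\ti B_j$ and a matrix $E_i{}^j$ of constant forms, such that the pairing $\int\ti A^iE_i{}^j\ti B_j$ is odd and of ghost number $-1$. Directions in the kernel of this pairing will be called null. Modulo them one can choose linear coordinates in which
\begin{equation}
\label{pair}
\int\ti A^iE_i{}^j\ti B_j=\int d^nx\,\psi^k\psi^*_k .
\end{equation}
These are the BV variables. A {\it generalized field action} is a master action
\begin{equation}
\label{gfa}
S=\int\left[d\ti A^iE_i{}^j\ti B_j+V(\ti A,\ti B,dx)\right]
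\end{equation}
which is constant along the null directions. Here $V$ is a power series in its arguments, formed with the exterior product.

The matrix $E$ accounts for the incomplete multiplets and the Hodge duals of \cite{D2}. For Yang--Mills theory one takes generalized zero forms $\ti B^{\mu\nu}$ and $E=\frac12*(dx_\mu dx_\nu)$. The surviving components are $\ti A=\eta+A+B^*$ and $E\ti B=B+A^*+\eta^*$, up to signs, and $V$ contains $\ti B_{\mu\nu}\ti B^{\mu\nu}\omega$.

Suppose that all the total degrees lie between $0$ and $n$. Then every generalized form has a component of ghost number zero, which is an ordinary form $A^i$ or $B_j$. The classical action is $\int[dA^iE_i{}^jB_j+V(A,B,dx)]$, and we say that (\ref{gfa}) is obtained from it {\it by substitution}.

\paragraph{Derivative Cycles:}
Let $o(A,B)$ be the highest order of a derivative of $\vp^B$ on which $s\vp^A$ depends. We put $o(A,B)=-\infty$ if $s\vp^A$ does not involve $\vp^B$. We say that $S$ {\it has no derivative cycles} if all $s\vp^A$ are of finite order and
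\begin{equation}
\label{cyc}
o(A_1,A_2)+o(A_2,A_3)+\cdots+o(A_r,A_1)\leq0
\end{equation}
for all $A_1,\dots,A_r$, $r\geq1$. In other words, draw an arrow from $\vp^A$ to each variable occurring in $s\vp^A$. Then no arrow which carries a derivative may lie on a closed path.

Since $s\vp^A=\pm\delta_rS/\delta\vp^{A^*}$, the number $o(A,B)$ is the order of the entry $(A^*,B)$ of the Hessian, regarded as a differential operator. Up to signs, the adjoint of this entry is the entry $(B,A^*)$. An operator and its adjoint have the same order, so that
\begin{equation}
\label{sym}
o(A,B)=o(B^*,A^*).
\end{equation}
In particular, if $S$ is of finite order and linear in the antifields, it suffices to test (\ref{cyc}) on the fields and ghosts. Indeed, no arrow leads from these to an antifield, and by (\ref{sym}) the closed paths among the antifields are mirror images of those among the fields and ghosts.

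\subsubsection{Examples}
\label{exs}

\paragraph{Theories of Yang--Mills Type:}
Take gauge fields, matter in linear representations, and any gauge invariant action of finite order, including Chern--Simons terms. Among the fields and ghosts, the only arrows with a derivative go from $A_\mu$ to the ghost $\eta$, and $s\eta$ contains only $\eta$. There are no derivative cycles.

\paragraph{The Antisymmetric Tensor Field with Higher Derivatives:}
The master action of the Freedman--Townsend model \cite{FT} is quadratic in the antifields, and $sA_\mu=0$ \cite{D2}. Thus one may add to it $\int d^nx\,f(A,\del A,\del^2A,\dots)$, with $f$ of finite order and at least cubic. Each old arrow carrying a derivative lowers the form degree, and no old arrow raises it. The new arrows end at $A_\mu$, from which none starts. There are no derivative cycles.

\paragraph{Quadratic Algebras with Higher Derivatives:}
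The two dimensional gauge theory of a quadratic algebra $\{\Phi_a,\Phi_b\}=W_{ab}(\Phi)$ has fields $\Phi_a,h^a_\mu$, ghosts $\eta^a$ and an open gauge algebra \cite{II,D2}. Let $C(\Phi)$ be a Casimir function. For instance, $C=\Phi_1\Phi_2\Phi_3$ when $W_{12}=\Phi_1\Phi_2$ and cyclically. Since $sC=0$, one may add $\int d^2x\,f(C,\del C,\dots,\del^rC)$, with $r\geq1$ and $f$ at least cubic in $\Phi$. Give $(\Phi,\eta)$ the weight $-r$, $(h,h^*)$ the weight $0$ and $(\Phi^*,\eta^*)$ the weight $r$. The order of each arrow is at most the decrease of the weight along it, which implies (\ref{cyc}).

\paragraph{Gravity:}
The transformation $s\xi^\mu=\xi^\nu\del_\nu\xi^\mu$ of the diffeomorphism ghost is itself a derivative cycle.

\subsection{Weights and the Standard Form}
\label{std}

We say that a master action is in {\it standard form} if its variables are divided into pairs $(\phi^a,\phi^*_a)$ and further pairs, both members of which are denoted by $\chi$, such that
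\begin{equation}
\label{sf}
S=\int d^nx\left[Q^a(\phi)\,\phi^*_a+L(\phi,\chi)\right].
\end{equation}
Here $L$ is required to be of finite order, at least quadratic, and free of derivatives of $\chi$. Moreover there must be integers $w_a$ such that
\begin{equation}
\label{tri}
Q^a\ \mbox{depends on}\ \phi^b_\beta\ \mbox{only if}\ |\beta|\leq w_a-w_b .
\end{equation}
The ghost numbers $g_a$ of the $\phi^a$ may have either sign.

\medskip
{\it A master action without derivative cycles takes the standard form after the exchange of field and antifield in some of the pairs.}
\medskip

To prove this, let $v_A$ be the maximum of $o(A,A_1)+o(A_1,A_2)+\cdots$ over all paths starting at $A$, the empty path giving zero. By (\ref{cyc}) it is finite. Clearly $v_A-v_B\geq o(A,B)$, so the $v_A$ are weights of the kind used by Douglis and Nirenberg \cite{DN}. We make them compatible with the antibracket by putting $w_A=v_A-v_{A^*}$. If there is an arrow from $A$ to $B$, (\ref{sym}) gives
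\[
w_A-w_B=(v_A-v_B)+(v_{B^*}-v_{A^*})\geq2\,o(A,B)\geq o(A,B).
\]
Hence
\begin{equation}
\label{wts}
o(A,B)\leq w_A-w_B,\qquad w_{A^*}=-w_A .
\end{equation}

Let the $\phi^a$ be the variables of negative weight, whether they were fields or antifields. Their partners $\phi^*_a$ have positive weight. Let $\chi$ be the variables of weight zero. By (\ref{wts}), $Q^a\equiv s\phi^a=\delta_rS/\delta\phi^*_a$ depends only on the $\phi^b$ and obeys (\ref{tri}). Therefore $S_0=S-\int d^nx\,Q^a\phi^*_a$ does not depend on $\phi^*$. Again by (\ref{wts}), $\delta S_0/\delta\chi$ contains no derivatives of $\chi$. Thus
\begin{equation}
\label{hom}
L=\int_0^1dt\left[\chi\,\frac{\delta_lS_0}{\delta\chi}(\phi,t\chi)
+\phi^a\,\frac{\delta_lS_0}{\delta\phi^a}(t\phi,0)\right]
\end{equation}
is a density for $S_0$ with the required properties.

If $S$ is linear in the antifields there is a simpler choice. Take as $\phi^a$ the original fields and ghosts, with $w_a=v_a$ and no $\chi$. In this case all $g_a\geq0$.

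\subsection{Removal of Auxiliary Variables}
\label{aux}

The following version of the usual elimination of contractible pairs will be needed twice. Let $S(\vp)$ be a master action, and let $(u^k,u^*_k)$ be finitely many additional pairs. Suppose that there is an integer grading $\kappa$ with $\kappa(\vp)=0$ and $\kappa(u^*_k)=-\kappa(u^k)$. Let $S_T$ be a trivial master action which is bilinear in $u$ and $u^*$ and has $\kappa=-1$.

\medskip
{\it Let $S'=S+S_T+Z$ be a master action, where $Z$ vanishes at $u=0$ and has only terms with $\kappa\geq0$. Then a canonical transformation takes $S'$ to $S+S_T$.}
\medskip

Put $s_T=(S_T,\cdot)$. It is acyclic on the span of the $u^k$ and on that of the $u^*_k$. Choose on each a contracting homotopy $\rho$ of degree $\kappa=1$. Extend $\rho$ to a derivation which commutes with $\del_\mu$ and annihilates $\vp$. Then $s_T\rho+\rho s_T=N_u$, where $N_u$ counts the $u$ and $u^*$.

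The antibracket preserves $\kappa$, and the master equation reads
\[
s_TZ+(S,Z)+\tfrac12(Z,Z)=0 .
\]
Let $Z_k$ be the term of $Z$ of lowest degree, $\kappa=k\geq0$. The part of degree $k-1$ of this equation is $s_TZ_k=0$. Hence $Z_k=s_TG$, with $G=\rho N_u^{-1}Z_k$. The functional $G$ is odd, has ghost number $-1$ and degree $k+1$, is at least quadratic, and vanishes at $u=0$. Since $(G,S_T)=-Z_k$,
\[
e^{(G,\cdot)}S'=S+S_T+Z',
\]
where $Z'$ has only terms with $\kappa\geq k+1$. Functionals vanishing at $u=0$ are closed under the antibracket and under $(S,\cdot)$. So $Z'$ also vanishes at $u=0$, and the step can be repeated.

On monomials of a given polynomial degree $\kappa$ is bounded. The operator $(G,\cdot)$ raises $\kappa$ by $k+1$ and does not lower the polynomial degree. Therefore only finitely many steps, and finitely many terms of each exponential, contribute at any given order. The product of the transformations is thus a canonical transformation, and it removes $Z$.

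\section{The Generalized Field Method}
\label{sec3}

\subsection{The Range of the Method}

Our main result consists of two statements.

\medskip\noindent
{\bf (A)} {\it For a master action $S$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $S$ is equivalent to a generalized field action;
\item[(b)] $S$ is equivalent to a master action in which derivatives occur only in a bilinear term of first order;
\item[(c)] $S$ is equivalent to a master action without derivative cycles.
\end{itemize}
If $S$ itself has no derivative cycles, a generalized field action is given by (\ref{main}) below. It is proper if $S$ is proper, and polynomial if $S$ is polynomial.}

\medskip\noindent
{\bf (B)} {\it Let $S$ have no derivative cycles, be linear in the antifields, and have no variable of ghost number greater than $n-2$. Then the generalized field action can be chosen so that it is obtained from its classical action by substitution.}
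\medskip

It is evident that (a) implies (b). We prove the other two implications in turn.

\subsection{Necessity of the Condition}

Let $S$ be of the form described in (b), and let $U$ be the span of the undifferentiated variables. Then $s=s_d+q$, where for $f\in U$
\[
s_df=\del_\mu(\Gamma^\mu f)
\]
with linear maps $\Gamma^\mu$ of $U$, and $qf$ contains no derivatives. We separate $s^2=0$ according to the number of derivatives. The terms with two derivatives give
\begin{equation}
\Gamma^\mu\Gamma^\nu+\Gamma^\nu\Gamma^\mu=0 .
\end{equation}
Let $U_p$ be the subspace annihilated by all products of $p+1$ of the $\Gamma^\mu$. Then
\[
0=U_{-1}\subset U_0\subset\cdots\subset U_n=U,\qquad\Gamma^\mu U_p\subset U_{p-1}.
\]
The terms with one derivative give
\[
\del_\mu(\Gamma^\mu\vp^A)\,\frac{\del_l(qf)}{\del\vp^A}
+\del_\mu\vp^A\,\frac{\del_l(q\Gamma^\mu f)}{\del\vp^A}=0 .
\]
In terms of $Jf=\vp^A\otimes\del_l(qf)/\del\vp^A$ this means
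\begin{equation}
(\Gamma^\mu\otimes1)J=-J\,\Gamma^\mu .
\end{equation}
If $f\in U_p$, any $p+1$ of the $\Gamma^\mu$ therefore annihilate the first factor of $Jf$. Hence $qf$ is a power series in the elements of $U_p$ alone.

It remains to find canonical coordinates adapted to the $U_p$. These subspaces are graded by ghost number and parity. The parts $U^+$ and $U^-$ of $U$, of non-negative and of negative ghost number, are dual under the antibracket. In $U^+$ we thus have two flags: the spaces $U_p\cap U^+$, and the annihilators of the spaces $U_p\cap U^-$. Any two flags have a common adapted basis. Choose one in each ghost number and parity, and take the dual basis in $U^-$.

After this linear canonical transformation each $U_p$ is spanned by some of the variables. Let $v_A$ be the least $p$ with $\vp^A\in U_p$. We have shown that $o(A,B)\leq v_A-v_B$, and summing along a closed path gives (\ref{cyc}). Hence (b) implies (c).

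\subsection{Construction of the General Solution}
\label{con}

Now let $S$ have no derivative cycles. By Section \ref{std} we may assume that it is in the standard form (\ref{sf}).

\subsubsection{The Descent Equations}
\label{desc}

Let $Q$ be the derivation defined by $Q\phi^a_\alpha=\del^\alpha Q^a$ and $Q\chi=0$. Let $\{\ ,\ \}$ be the pointwise antibracket in the variables $\chi$. By (\ref{lift}), the master equation amounts to
\begin{equation}
\label{K}
Q^2=0,\qquad\int d^nx\,K=0,\qquad K\equiv QL+\tfrac12\{L,L\}.
\end{equation}
Data of this type are known as Hamiltonian $Q$-bundles \cite{Mn}. As $K$ contains no derivatives of $\chi$, its variational derivative with respect to $\chi$ is its partial derivative, and this must vanish. So $K$ depends only on $\phi$. The Jacobi identity then gives
\[
QK=\{QL,L\}=\{K,L\}-\tfrac12\{\{L,L\},L\}=0 .
\]

Let $\Omega$ be the algebra of forms whose coefficients are local functions of $\phi$ of finite order. We use the algebraic Poincar\'e lemma \cite{BBH}: a closed $p$-form in $\Omega$ without a field independent term is exact if $0<p<n$ and zero if $p=0$, and such an $n$-form is exact if its integral vanishes.\footnote{Finite order is preserved also for power series. In polynomial degree $r$, $d$ is multiplication by $dx^\mu(k_1+\cdots+k_r)_\mu$, where the $k_j$ are the momenta of the factors. Apply the Koszul homotopy in the total momentum at fixed $k_2,\dots,k_r$, and symmetrize. This at most doubles the highest degree in a single $k_j$, whatever $r$ is. It also commutes with linear changes of coordinates.}
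It allows us to solve successively
\[
d\ell_{n-1}=K\omega,\qquad d\ell_{p-1}=Q\ell_p\quad(p=n-1,\dots,1)
\]
for $p$-forms $\ell_p\in\Omega$. Indeed, each $Q\ell_p$ is closed, because $QK=0$ and $Q^2=0$. In the last step this gives $Q\ell_0=0$. Thus $\ell=\ell_0+\cdots+\ell_{n-1}$ has total degree $n$, is at least quadratic, and satisfies
\begin{equation}
\label{ell}
D\ell=-K\omega,\qquad D\equiv Q-d .
\end{equation}

\subsubsection{The Generalized Fields}

Following \cite{BG,G1}, we first introduce an independent generalized form $\ti A^a_\alpha$ for every derivative $\phi^a_\alpha$. It has total degree $g_a$ and the parity of $\phi^a$. For $f\in\Omega$, let $\ti f$ be the result of the replacement $\phi^a_\alpha\to\ti A^a_\alpha$. Note that $\ti f$ contains no derivatives. Define an odd derivation $X$ on the components, commuting with $\del_\mu$, by
\begin{equation}
\label{X}
X\ti A^a_\alpha=d\ti A^a_\alpha+\widetilde{D\phi^a_\alpha}
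=d\ti A^a_\alpha-dx^\mu\ti A^a_{\alpha+\mu}+\ti Q^a_\alpha,
\end{equation}
where $Q^a_\alpha=\del^\alpha Q^a$. Then
\begin{equation}
\label{chain}
(X-d)\ti f=\widetilde{Df}
\end{equation}
for all $f\in\Omega$, since this holds on the generators. As $X$ anticommutes with $d$ and $D^2=0$, it follows that $X^2=0$.

Put
\begin{equation}
W=\int\left[L(\ti A,\chi)\,\omega+\ti\ell\,\right].
\end{equation}
The first term contains only the zero form components of the $\ti A^a_\alpha$, on which $X$ acts as $Q$ does on the $\phi^a_\alpha$. The second term does not contain $\chi$. By (\ref{K}), (\ref{ell}) and (\ref{chain}),
\begin{equation}
\label{XW}
XW+\tfrac12(W,W)=\int\left[\ti K\omega+d\ti\ell+\widetilde{D\ell}\,\right]=0 .
\end{equation}

\subsubsection{Reduction to Finitely Many Fields}

Introduce commuting parameters $y^\mu$ and the generating functions $\Psi^a=\sum_\alpha\ti A^a_\alpha y^\alpha/\alpha!$. These are fields with values in the algebra $R$ of power series in $y^\mu$ and $dx^\mu$. With $\sigma=dx^\mu\del/\del y^\mu$, equation (\ref{X}) becomes
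\begin{equation}
\label{XPsi}
X\Psi^a=(d-\sigma)\Psi^a+Q^a(\Psi,\del_y\Psi,\del_y^2\Psi,\dots).
\end{equation}
Let $I_k$ be the set of those $\Psi\in R$ for which neither $\Psi$ nor $\sigma\Psi$ has terms of degree less than $k$ in $y$. It is an ideal of finite codimension, and
\begin{equation}
\label{ideal}
\sigma I_k\subset I_k,\qquad\del_yI_k\subset I_{k-1},\qquad I_k\subset I_{k-1}.
\end{equation}
The quotients $R/I_k$ are the fibres of the second Spencer complex \cite{Sp}.

Put $N_a=N-w_a$. Choose $N$ so large that all $N_a\geq1$ and that $W$ depends on each $\Psi^a$ only modulo $I_{N_a}$. This is possible because $L$ and $\ell$ are of finite order: it suffices that they contain $\phi^a_\alpha$ only for $|\alpha|<N_a$.

If $\Psi^b$ is known modulo $I_{N_b}$, then $\del_y^\beta\Psi^b$ is known modulo $I_{N_b-|\beta|}$. For the derivatives which occur in $Q^a$, (\ref{tri}) gives $N_b-|\beta|\geq N_a$. Hence the right hand side of (\ref{XPsi}) is known modulo $I_{N_a}$. Thus $X$ closes, without any modification, on the finitely many components of the $\Psi^a$ modulo $I_{N_a}$. The relations $X^2=0$ and (\ref{XW}) continue to hold.

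We have $\Psi^a\in I_{N_a}$ precisely when $\ti A^a_\alpha=0$ for $|\alpha|<N_a$ and $\ti A^a_{\beta+\mu}dx^\mu=0$ for $|\beta|=N_a-1$. Introduce generalized forms $\ti B^\alpha_a$ and $\ti C^\beta_a$, of total degrees $n-1-g_a$ and $n-2-g_a$, and the pairing
\begin{equation}
\int\Big[\sum_{|\alpha|<N_a}\ti A^a_\alpha\ti B^\alpha_a
+\sum_{|\beta|=N_a-1}\ti A^a_{\beta+\mu}dx^\mu\ti C^\beta_a\Big].
\end{equation}
It is of the type (\ref{pair}), and its null directions among the $\Psi^a$ are exactly the $I_{N_a}$. The pairs $\chi$ fit the same scheme. One regards them as generalized forms paired by $E=\pm\omega$, so that only their zero form components survive and their kinetic term vanishes.

Now define $S'=S_X+W$, that is,
\begin{equation}
\label{main}
\boxed{
\begin{aligned}
S'=\int\Big[&\sum_{|\alpha|<N_a}\big(d\ti A^a_\alpha-dx^\mu\ti A^a_{\alpha+\mu}+\ti Q^a_\alpha\big)\ti B^\alpha_a\\
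&+\sum_{|\beta|=N_a-1}\big(d\ti A^a_{\beta+\mu}+\ti Q^a_{\beta+\mu}\big)dx^\mu\ti C^\beta_a
+L(\ti A,\chi)\,\omega+\ti\ell\,\Big].
\end{aligned}}
\end{equation}
In the second line the term with $\ti A^a_{\beta+\mu+\nu}$ has dropped out by antisymmetry. Only the $\ti A^a_\alpha$ with $|\alpha|\leq N_a$ appear. By (\ref{lift}), $X^2=0$ and (\ref{XW}), we have $(S',S')=0$. So $S'$ is a generalized field action.

If $S$ is polynomial, so are $L$, $\ell$ and $S'$. All the steps commute with linear changes of coordinates. Hence Lorentz invariance stays manifest whenever the weights are constant on Lorentz multiplets.

\subsubsection{Equivalence to the Original Theory}
\label{equiv}

Make the change of variables $\Psi^a=e^{y\cdot\del}\psi^a$, where $y\cdot\del=y^\mu\del/\del x^\mu$. Since the $y^\mu$ are nilpotent modulo $I_{N_a}$, both $e^{y\cdot\del}$ and its inverse are differential operators. Transforming the conjugate variables by the inverse adjoint makes the change canonical and preserves the form of $S_X$. We have
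\[
(d-\sigma)\,e^{y\cdot\del}=-e^{y\cdot\del}\sigma .
\]
Let $\mm\subset R$ be the ideal generated by $y^\mu$ and $dx^\mu$. Write $\psi^a=\phi^a+u^a$, where $\phi^a$ is the coefficient of $1$ and $u^a$ takes values in $\mm/I_{N_a}$. Assign $\kappa=p$ to a component of form degree $p$, $\kappa=-p$ to its conjugate, and $\kappa=0$ to $\chi$. We check the hypotheses of Section \ref{aux}.

The terms of $S'$ coming from $d-\sigma$ have $\kappa=-1$. In the new variables they form the pairing $S_T$ of $-\sigma u$ with $u^*$. To see that $S_T$ is trivial, let $\sigma^\dagger=y^\mu\del/\del(dx^\mu)$. The operator $\sigma\sigma^\dagger+\sigma^\dagger\sigma$ counts the $y$ and $dx$, so it is invertible on $\mm/I_k$. Moreover $\sigma^\dagger$ preserves $I_k$, because it raises the degree in $y$. Thus $\sigma$ is acyclic on $\mm/I_k$.

The terms coming from $Q$ and $L$ have $\kappa=0$. Those coming from $\ell_p$ have $\kappa=n-p>0$.

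Finally, at $u=0$ we may put $\ti A^a_\alpha=\del^\alpha\phi^a$. Then $X\psi^a=Q^a(\phi)$ and $L(\ti A,\chi)=L(\phi,\chi)$, while $\ti\ell=\ell$ has no $n$-form component. Therefore $S'|_{u=0}=S$.

It follows that $S'=S+S_T+Z$ with $Z$ as in Section \ref{aux}, so $S'$ is equivalent to $S$. In particular $S'$ is proper if $S$ is. This completes the proof of (A).

Under the hypotheses of (B) we use the standard form given at the end of Section \ref{std}. There is no $\chi$, and $0\leq g_a\leq n-2$. The total degrees $g_a$, $n-1-g_a$ and $n-2-g_a$ of the generalized forms in (\ref{main}) then all lie between $0$ and $n-1$. Hence the classical action is (\ref{main}) with ordinary forms of these degrees in place of the generalized ones. This proves (B).

\subsection{Generally Covariant Theories}

We now consider master actions linear in the antifields,
\begin{equation}
\label{gc}
S=\int d^nx\left[L(\phi)+Q^a\phi^*_a\right],\qquad Q^a=\xi^\mu\del_\mu\phi^a+P^a .
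\end{equation}
Here the $\phi^a$ are all the fields and ghosts, including the diffeomorphism ghost $\xi^\mu$, for which $P=0$. We assume that $L$ is of finite order, that the $P^a$ contain $\xi$ only through its derivatives, and that the $P^a$ obey (\ref{tri}) for some weights. This covers metric or frame gravity, expanded about flat space and coupled to Yang--Mills fields, abelian form fields and matter, with any invariant action of finite order.

\subsubsection{An Obstruction}

AKSZ models with finitely many fields are known to be topological (see e.g.\ \cite{DGG}). One therefore expects that the derivative cycles of (\ref{gc}) cannot be removed when there are local degrees of freedom. We include a short verification, to show that (c) is a real restriction.

If $f\in M$ and $s_1f=0$, then $s_1s_2f=0$. By the K\"unneth formula, $s_2$ thus induces a map
\[
\Delta:H\to{\rm Sym}^2H
\]
into the graded symmetric square. The pair $(H,\Delta)$ is unchanged by equivalences, since the quadratic part of a change of variables contributes only $s_1$-exact terms.

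Suppose that some equivalent action has no derivative cycles, and use its weights (\ref{wts}). Let $M_k$ be the span of the $\vp^A_\alpha$ with $w_A+|\alpha|\leq k$. Then $s$ maps $M_k$ to series in the elements of $M_k$. The image $H_k$ of the cohomology of $M_k$ in $H$ is finite dimensional, and $\Delta H_k\subset{\rm Sym}^2H_k$. The $H_k$ increase and exhaust $H$.

In (\ref{gc}), let $\iota_\mu$ be the derivative with respect to the undifferentiated $\xi^\mu$. The functional $\iota_\mu S=\int d^nx\,\del_\mu\phi^a\,\phi^*_a$ generates translations, so $\iota_\mu s+s\iota_\mu=\del_\mu$. On $M$ this gives $\iota_\mu s_1=0$ and $\iota_\mu s_2=\del_\mu$. Hence $\del_\mu=\iota_\mu\Delta$ on $H$, and $\del_\mu H_k\subset H_k$. But $H$ is a finitely generated module over the polynomials in the $\del_\mu$, and its generators lie in some $H_k$. So $H$ is finite dimensional.

For Einstein gravity in $n\geq4$ this is false. The linearized curvatures $\del_0^jR_{0202}$, $j=0,1,\dots$, are $s_1$-closed. They are linearly independent on plane gravitational waves, where every $s_1$-exact function of ghost number zero vanishes. Thus Einstein gravity satisfies none of (a), (b), (c).

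\subsubsection{The Solution with a Lie Derivative}

Let $\Lie$ be the odd derivation which acts on local functions as $\xi^\mu\del_\mu$ and satisfies $\Lie dx^\mu=-d\xi^\mu$. It anticommutes with $d$, and it takes $n$-forms to exact forms. The obstruction is overcome by this one operator.

\medskip\noindent
{\bf (C)} {\it Every action (\ref{gc}) is equivalent to an action
\begin{equation}
\label{grav}
S'=\int\left[(d\ti z^i+\Lie\ti z^i)\ti B_i+V(\ti z,\ti B)\right]
+\int d^nx\,\xi^\nu\del_\nu\xi^\mu\,\xi^*_\mu
\end{equation}
with finitely many generalized forms. Each $\ti z^i$ has components in an interval of form degrees, and $\ti B_i$ has the complementary ones. The function $V$ contains neither derivatives nor explicit $dx^\mu$. Among the $\ti z^i$ is a frame $\ti e^\mu$ without a zero form component, and $S'$ is expanded about $\ti e^\mu=dx^\mu$ and constant values of $\ti B$.}
\medskip

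The descent of Section \ref{desc} did not use (\ref{tri}). It gives a form $\lambda=L\omega+\ell$ with $D\lambda=0$. As in \cite{BBH2,G1}, put $e^\mu=dx^\mu-\xi^\mu$. Let $\Omega_e\subset\Omega$ consist of the functions of $e^\mu$ and of all $\phi^a_\alpha$ other than the undifferentiated $\xi$. In $D\phi^a_\alpha$, both $dx$ and the undifferentiated $\xi$ occur only through the term $-e^\mu\phi^a_{\alpha+\mu}$. Hence $D\Omega_e\subset\Omega_e$.

Write $\lambda=\sum_Idx^I\lambda_I$ with $\lambda_I\in\Omega_e$. Then $D\lambda_I=0$ for each $I$. No ghost number is negative, so the highest possible form degree in $\lambda_I$ is $n-|I|$, and that component is closed. For $I\neq\emptyset$ it is exact up to a constant. Therefore the $n$-form component of $\lambda_\emptyset$ equals $L\omega$ up to an exact form and a constant, which we drop.

Introduce the $\Psi^a$ as before. Denote the one belonging to $\xi^\mu$ by $\xi^\mu+\hat\Xi^\mu$, where $\hat\Xi$ takes values in $\mm$. Let $\hat\Psi$ be the collection of the $\Psi^a$ with this one replaced by $\hat\Xi$. Let $\hat f$ be the result of substituting the coefficients of $\hat\Psi$ for the $\phi^a_\alpha$ in $f$. The generators of $\Omega_e$ then become forms $\ti z^i$, among them $\ti e^\mu=dx^\mu-\hat\Xi^\mu|_{y=0}$.

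Define $X_0$ by (\ref{XPsi}) with $\hat\Psi$ in place of $\Psi$, and by $X_0\xi=0$. This is consistent, since the resulting $X_0\hat\Xi$ takes values in $\mm$. As in (\ref{chain}), $(X_0-d)\hat f=\widehat{Df}$, so $X_0^2=0$. Since $D$ preserves $\Omega_e$,
\[
X_0\ti z^i=d\ti z^i+F^i(\ti z),
\]
where the $F^i$ contain no explicit $dx$. Define also
\[
X_1\ti z^i=\Lie\ti z^i,\qquad X_1\xi^\mu=\xi^\nu\del_\nu\xi^\mu .
\]
This is the usual BRST differential of diffeomorphisms acting on forms, so $X_1^2=0$. Because there is no explicit $dx$ in $F^i$, we have $X_1F^i=\Lie F^i$. Therefore
\[
X_1X_0\ti z^i=\Lie(d\ti z^i+F^i)=-X_0X_1\ti z^i,
\]
and $X=X_0+X_1$ is nilpotent. Likewise $W=\int\hat\lambda_\emptyset$ satisfies $XW=\int(d+\Lie)\hat\lambda_\emptyset=0$.

This time we take $\Psi^a$ modulo $\mm^{N_a+1}$, with $N_a=N-w_a$ and $N$ large enough for $W$ to be defined. This keeps the components of $\ti A^a_\alpha$ of form degree at most $N_a-|\alpha|$. The ideals $\mm^{k+1}$ have the properties (\ref{ideal}) and are preserved by $\sigma^\dagger$. Since $P=0$ for $\xi$, we may lower the weights of the $\xi^\mu$ to a common value not exceeding any other weight.

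The terms $P^a$ respect the truncation as before. So does the term $\hat\Xi^\mu\del\hat\Psi^a/\del y^\mu$, because the factor $\hat\Xi\in\mm$ restores the power of $\mm$ lost by differentiation. So does $X_1$, since $\Lie$ preserves the form degree. Thus $S'=S_X+W$ has finitely many variables, solves the master equation, and has the form (\ref{grav}) with $V=F^i\ti B_i+\hat\lambda_\emptyset$.

For the equivalence we introduce $\psi^a=\phi^a+u^a$ and $\kappa$ as in Section \ref{equiv}. The contribution of $\Lie dx^\mu$ to $X_1\ti e^\mu$ supplies the term $d\xi$ which is missing from $(d-\sigma)\hat\Psi$. Hence the part of $S'$ with $\kappa=-1$ comes from $(d-\sigma)\Psi$, and it is again the trivial action $S_T$. All other terms have $\kappa\geq0$. At $u=0$ we have $\ti e=dx$, and
\[
X\ti e^\mu=-d\xi^\mu+dx^\nu\del_\nu\xi^\mu=0,\qquad X\ti A^a_\alpha=\del^\alpha Q^a
\]
for the remaining forms. Also $W=\int d^nx\,L$ there. So $S'|_{u=0}=S$.

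The only new feature is that $W$ may have a linear part $W_1$. It vanishes at $u=0$, so it is the integral of a linear combination of the undifferentiated $u$. On the finite dimensional space of such integrals the linear part $X_{\rm lin}$ of $X$ is a differential. Its component which lowers $\kappa$ is induced by $-\sigma$ and is acyclic, and its other component preserves $\kappa$. Hence $X_{\rm lin}$ is acyclic. From $XW=0$ we get $X_{\rm lin}W_1=0$, and so $W_1=X_{\rm lin}G$ with $G$ linear in $u$.

The map $e^{(G,\cdot)}$ is a constant shift of $\ti B$, and it replaces $W$ by $W-XG$. The functional $XG$ vanishes at $u=0$ and has $\kappa\geq0$. After the shift $S'$ begins at quadratic order, and Section \ref{aux} applies. This proves (C).

\subsection{Examples of the Construction}

\subsubsection{A Scalar Field}

For a Lagrangian $L(\phi,\del\phi)$ we have $Q=0$ and $\ell=0$, and $N_a=1$ is enough. Equation (\ref{main}) becomes
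\[
S'=\int\left[(d\ti\phi-dx^\mu\ti\phi_\mu)\ti B+d\ti\phi_\mu\,dx^\mu\ti C
+L(\ti\phi,\ti\phi_\mu)\,\omega\right].
\]
For $n\geq2$ this is obtained by substitution, even when $L$ admits no Legendre transformation. The example shows the role of $\ti C$. Without it, the antifield of $\phi_\mu$ would not be a component of any generalized form with a classical counterpart.

\subsubsection{Theories of Yang--Mills Type}

By (B), every theory of Yang--Mills type in $n\geq3$ has a classical first order action with finitely many forms in which substitution solves the master equation. If the Lagrangian is strictly invariant, $\ell=0$.

A case with $\ell\neq0$ is the abelian Chern--Simons form $L\omega=A(dA)^k$ in $n=2k+1$, where $A=A_\mu dx^\mu$ and $QA_\mu=\del_\mu\eta$. Here $D(A-\eta)=-dA$, so $\ell=-\eta(dA)^k$ solves (\ref{ell}). The last two terms of (\ref{main}) are
\[
(\ti A_\mu dx^\mu-\ti\eta)\,(dx^\mu\ti A_{\nu,\mu}\,dx^\nu)^k,
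\]
where $\ti A_{\nu,\mu}$ is the generalized form assigned to $\del_\mu A_\nu$. The vertex with $k$ derivatives has become algebraic.

\subsubsection{The Antisymmetric Tensor Field with Higher Derivatives}

In the notation of \cite{D2}, a standard form is obtained with $\phi^a=(A,B^*,C_0^*,C_1^*)$, the weights being the form degrees. Three of these four variables were antifields. The term $C_1[B^*,B^*]$, which was quadratic in the antifields, is now part of $Q^a\phi^*_a$. The Lagrangian $L$ consists of the term $A_\mu A^\mu$ and of $f$. It satisfies $QL=0$, so (\ref{main}) applies with $\ell=0$ for every $f$.

\subsubsection{Quadratic Algebras with Higher Derivatives}

The weights of Section \ref{exs} give $\phi^a=(\Phi,\eta)$ and $\chi=(h,h^*)$. The term $h^*h^*\eta\eta$, which expresses the failure of closure, belongs to $L$ together with the terms quadratic in $h$. No exchange within the pairs $(h,h^*)$ is needed. Equation (\ref{main}) turns this theory, with an open algebra and arbitrarily high derivatives, into a generalized field action.

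\subsection{Discussions}

The existence of a generalized field action does not depend on the order of the Lagrangian, on the level of reducibility, or on the closure of the gauge algebra. It depends on whether derivative cycles can be avoided. Condition (c) refers to some master action in an equivalence class. A successful test of (\ref{cyc}) is therefore conclusive, whereas a failed one has to be supplemented by an invariant argument, such as the one given for gravity.

The limits of the results should be stated. They concern the classical master equation in flat space, and the equivalences are formal power series in the fields, even when both actions are polynomial. The construction starts from a known master action and gives its normal form. When the hypotheses of (B) fail, (\ref{main}) may contain generalized forms of negative total degree, which have no classical component. We have not determined when these can be avoided. Finally, (C) does not cover supergravity, where the supersymmetry transformations produce derivative cycles of their own.

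\end{document}
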